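# Pigeonhole structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relational structure has the *pigeonhole property* if, whenever its vertex set is split in two, one part induces a structure isomorphic to the whole. Cameron showed that exactly three countably infinite graphs have this property. The classification was later extended to tournaments, orders and oriented graphs.

We complete the classification for all countable structures with relations of arity at most two: apart from the ordinals $\omega^\alpha$, they form one explicit family of generic structures. In arbitrary arity, we characterize the countable pigeonhole structures without algebraicity by a condition on orbits. We also show that explicit lists stop at arity two. For every $k\geq3$, isomorphism of countable pigeonhole $k$-uniform hypergraphs is as complicated as isomorphism of arbitrary countable structures. Finally, there are $2^{\mathfrak c}$ pigeonhole graphs of size continuum, the largest possible number.

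## 1. Introduction

The infinite pigeonhole principle says that when a countably infinite set is split in two, one part is again countably infinite. Cameron [Cam97] considered the structures for which this remains true up to isomorphism. The requirement is strong: one entire part must be a copy of the structure, and it is not enough that it contain one. He proved that the only countably infinite graphs with this *pigeonhole property* are the complete graph, the empty graph and the Rado graph.

The problem of determining the pigeonhole structures has since been pursued one class at a time. Bonato and Delić [BD99] studied the property for general relational structures. Bonato, Cameron and Delić [BCD00] classified the countable tournaments and orders, where the ordinals $\omega^\alpha$ appear. Oriented graphs proved harder [BD04]. They were settled by Diestel, Leader, Scott and Thomassé [DLST07], who discovered a new example, an acyclic orientation of the Rado graph. As far as we know, this is the widest classification available, and it covers neither directed graphs nor hypergraphs. (The property is called *strong indivisibility* in [DSV24].)

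We first classify all countable pigeonhole structures with relations of arity at most two, in a language of any size (Theorem 4.2). Such a structure is either an ordinal $\omega^\alpha$, or is built from "free" relations, which behave as in the Rado graph, and "finitary" relations, which together form a well-founded digraph with finite out-degrees. In particular, there are exactly thirteen countably infinite loopless pigeonhole digraphs besides the ordinals (Corollary 5.1).

The proof uses the known classifications to describe each relation separately. The new point is that different relations cannot constrain one another, and this comes from counting. A countable structure has only countably many tuples, so a formula defines only countably many isomorphism types of sets in it. If two complicated definable sets were nearly disjoint, we could make each part of a partition display a type outside this list.

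For higher arities, we show that a countable structure without algebraicity is pigeonhole exactly when any two orbits over disjoint finite sets meet (Theorem 6.1). However, the structures satisfying this criterion cannot be listed in any reasonable sense: for each $k\geq3$, isomorphism of pigeonhole $k$-uniform hypergraphs is Borel complete (Theorem 7.1). Countability is just as essential, since Cameron's three graphs become $2^{\mathfrak c}$ graphs in cardinality $\mathfrak c=2^{\aleph_0}$ (Theorem 8.1).

After fixing notation in Section 2, the text falls into three independent parts.

- Sections 3, 4 and 5 treat binary structures. They contain the counting argument, the classification and its consequences, respectively.
- Sections 6 and 7 treat higher arities. They contain the orbit criterion and Borel completeness.
- Section 8 treats uncountable graphs.

Some remaining questions are collected in Section 9.

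## 2. Some notation

All structures are relational, and pigeonhole structures are always infinite. We write $V$ for the vertex set of a structure $M$, and $M|_A$ for the structure induced on $A\subseteq V$. The set $A$ is a *copy* if $M|_A\cong M$. Thus $M$ is *pigeonhole* if, for every $A\subseteq V$, either $A$ or $V\setminus A$ is a copy. Tuples are finite, possibly empty, and are identified with their sets of entries when convenient.

A *reduct* of $M$ is a structure on $V$ whose relations are defined in $M$, without parameters, by possibly infinite Boolean combinations of atomic formulas. An isomorphism $M|_A\to M$ is also an isomorphism for any reduct. Hence **reducts of pigeonhole structures are pigeonhole**.

Let $\Sigma$ be a countable set with an involution $\sigma\mapsto\sigma^*$. A *coloring* $M=(V,c)$ assigns to each ordered pair of distinct vertices a color $c(v,w)\in\Sigma$, with $c(w,v)=c(v,w)^*$. We regard it as a structure with one binary relation for each color.

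For $T\subseteq\Sigma$, let $M_T$ be the reduct with an arc $v\to w$ whenever $c(v,w)\in T$, and put $M_\sigma=M_{\{\sigma\}}$. The reduct $M_T$ is a graph if $T=T^*$, and an oriented graph if $T\cap T^*=\varnothing$.

Colorings account for all countable pigeonhole structures of arity at most two. Indeed, every atomic formula in one variable is constant on a pigeonhole structure, as one sees by partitioning according to its truth value. We may then take $c(v,w)$ to be the atomic type of $(v,w)$. This does not change which sets are copies.

## 3. Small sets and wild sets

In this section, $M$ is a countable pigeonhole structure of any arity. We show that complicated definable sets with disjoint parameters must intersect.

**Definition 3.1.** A set $X\subseteq V$ is *small* if it contains no copy. It is *wild* if $M|_X$ has uncountably many pairwise non-isomorphic induced substructures. It is *definable over* a tuple $\bar a$ if, for some quantifier-free formula $\varphi$, it equals
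$$\varphi(M,\bar a)=\{v\in V\setminus\bar a\mid M\models\varphi(v,\bar a)\}.$$

**Lemma 3.2.**

1. Every partition of $V$ into finitely many parts has a part that is a copy.
2. Finite sets are small, and finite unions of small sets are small.
3. The complement of a small set is a copy.

*Proof.* Copies are themselves pigeonhole, so (1) follows by induction. Finite sets are small because $M$ is infinite. If $X\cup Y$ contains a copy $C$, then $C\cap X$ or $C\setminus X$ is a copy, which gives (2). Item (3) is immediate from the definitions. ∎

**Lemma 3.3.** *Let $P$ and $Q$ be wild sets that are definable over disjoint tuples $\bar a$ and $\bar b$, respectively. Then $P\cap Q$ is wild.*

*Proof.* Write $P=\varphi(M,\bar a)$ and $Q=\psi(M,\bar b)$. Let $\mathcal L$ be the set of isomorphism types induced on the sets $\varphi(M,\bar a')$ and $\psi(M,\bar b')$, as $\bar a'$ and $\bar b'$ range over all tuples. Then $\mathcal L$ is countable. Applying an isomorphism $M|_C\to M$ gives the following.

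$(*)$ If a copy $C$ contains $\bar a$, then the type of $P\cap C$ is in $\mathcal L$. If it contains $\bar b$, then the type of $Q\cap C$ is in $\mathcal L$.

Since $P$ is wild, so is every copy. Thus every set that is not wild is small.

The set $P$ is not small. Otherwise, for each $P'\subseteq P$, the set $V\setminus(P\setminus P')$ would be a copy containing $\bar a$. By $(*)$, every subset of $P$ would then have its type in $\mathcal L$, although $P$ is wild. Likewise, $Q$ is not small.

Suppose that $Z=P\cap Q$ is not wild. Then $W=Z\cup\bar a\cup\bar b$ is small. Hence $P\setminus W$ and $Q\setminus W$ are not small, and so they are wild. Choose $P'\subseteq P\setminus W$ and $Q'\subseteq Q\setminus W$ whose types are not in $\mathcal L$, and put
$$B=\bar b\cup Q'\cup\bigl(P\setminus(P'\cup Z)\bigr),\qquad A=V\setminus(B\cup Z).$$
The sets $A,B,Z$ partition $V$, and
$$\bar a\subseteq A,\quad A\cap P=P',\qquad \bar b\subseteq B,\quad B\cap Q=Q'.$$
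By $(*)$, neither $A$ nor $B$ is a copy. Since $Z$ is small, this contradicts Lemma 3.2(1). ∎

## 4. Binary structures

In this section, we classify the countable pigeonhole colorings. We begin with the generic examples.

**Definition 4.1.** A *splitting* of $\Sigma$ is a pair $(F,D)$ such that $\Sigma$ is the disjoint union of $F$, $D$ and $D^*$, and $F\neq\varnothing$. Necessarily $F=F^*$. Put
$$\operatorname{Out}(v)=\{w\mid c(v,w)\in D\}.$$
A countable coloring $M$ is *$(F,D)$-generic* if the following hold.

- **(G1)** Every set $\operatorname{Out}(v)$ is finite, and $M_D$ has no infinite directed walk $v_0\to v_1\to\cdots$.
- **(G2)** For every finite $X\subseteq V$ and every $p\colon X\to F\cup D$, there is $v\notin X$ such that $c(v,x)=p(x)$ for all $x\in X$ and $\operatorname{Out}(v)\subseteq X$.

**Theorem 4.2.** *Let $M$ be a countably infinite coloring that uses every color of $\Sigma$. The following are equivalent.*

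1. *$M$ is pigeonhole.*
2. *One of the following holds:*
   - *$M$ is $(F,D)$-generic for some splitting $(F,D)$ of $\Sigma$;*
   - *$\Sigma=\{\sigma,\sigma^*\}$, and $M_\sigma$ is a well-order of type $\omega^\alpha$ for some $1\leq\alpha<\omega_1$.*

*Moreover, each splitting has exactly one generic coloring up to isomorphism, and different splittings give non-isomorphic colorings.*

**Discussion 4.3.** Taking $D=\varnothing$ gives the complete and empty graphs, the Rado graph, the random tournament and the random oriented graph $\mathrm{RO}$. Taking $F=\{\text{non-edge}\}$ and $D=\{\text{arc}\}$ gives the random acyclic oriented graph $\mathrm{RAO}$ of [DLST07], on which Definition 4.1 is modeled. Its out-degrees are finite and its in-degrees are infinite.

We will use the earlier classifications in the following form.

**Theorem 4.4** (Cameron [Cam97]; Bonato–Cameron–Delić [BCD00]; Diestel–Leader–Scott–Thomassé [DLST07]). *The countably infinite pigeonhole graphs are the complete graph, the empty graph and the Rado graph. Up to reversing all arcs, the countably infinite pigeonhole oriented graphs are the edgeless graph, the random tournament, the transitive tournaments of type $\omega^\alpha$ for $1\leq\alpha<\omega_1$, $\mathrm{RO}$ and $\mathrm{RAO}$.*

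The next lemma extends the familiar arguments for the Rado graph and for $\mathrm{RAO}$.

**Lemma 4.5.** *For every splitting $(F,D)$, an $(F,D)$-generic coloring exists, is unique up to isomorphism, and is pigeonhole.*

*Proof.* For existence, take $V=\mathbb N$ and fix $f\in F$. There are countably many pairs $(X,p)$ as in (G2). Assign distinct vertices $v_{X,p}$ to them, with $v_{X,p}$ larger than every element of $X$. For $x<v$, set $c(v,x)=p(x)$ if $v=v_{X,p}$ and $x\in X$, and set $c(v,x)=f$ otherwise. All arcs of $M_D$ point to smaller numbers, so (G1) holds. Condition (G2) holds by construction.

For uniqueness, call a finite set $X$ *closed* if $\operatorname{Out}(x)\subseteq X$ for all $x\in X$. By (G1) and König's lemma, the vertices reachable from a given vertex form a finite acyclic digraph. Hence a closed set can be enlarged to contain any given vertex by adding one vertex at a time, remaining closed at each step.

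Let $g\colon X\to X'$ be an isomorphism between closed subsets of two generic colorings, and suppose that $X\cup\{v\}$ is closed, with $v\notin X$. Since $X$ is closed, $c(v,x)\in F\cup D$ for all $x\in X$. By (G2), $g$ extends to $X\cup\{v\}$ with closed image. A back-and-forth argument now gives an isomorphism.

Finally, let $V=A\sqcup B$. Both parts inherit (G1). Suppose that (G2) fails in $M|_A$ for $(X,p)$ and in $M|_B$ for $(Y,q)$. Take a witness $v$ in $M$ for $(X\cup Y,p\cup q)$. If $v\in A$, then $\operatorname{Out}(v)\cap A\subseteq X$, so $v$ witnesses $(X,p)$ in $M|_A$, a contradiction. The case $v\in B$ is symmetric. Thus one part is generic, and by uniqueness it is a copy. ∎

*Proof of Theorem 4.2.* The implication (2)$\Rightarrow$(1) follows from Lemma 4.5 and Theorem 4.4. In a generic coloring, $D$ is exactly the set of colors $\sigma$ for which $M_\sigma$ has finite out-degrees. Together with Lemma 4.5, this proves the last assertion.

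Now suppose that $M$ is pigeonhole. If the involution has only one orbit on $\Sigma$, then $M$ is monochromatic or a tournament, and Theorem 4.4 gives (2). So assume that it has at least two orbits.

For every $\sigma$, the graph $M_{\{\sigma,\sigma^*\}}$ is then neither complete nor empty, so it is the Rado graph. Likewise, $M_\sigma$ is the Rado graph, $\mathrm{RO}$, $\mathrm{RAO}$ or the reverse of $\mathrm{RAO}$. Define
$$D=\{\sigma\mid M_\sigma\cong\mathrm{RAO}\},\qquad F=\Sigma\setminus(D\cup D^*).$$
Since $\mathrm{RAO}$ is not isomorphic to its reverse, $D\cap D^*=\varnothing$. We show in four steps that $M$ is $(F,D)$-generic.

*Step 1: every set $\operatorname{Out}(v)$ is finite.* For $\sigma\in D$, the number $d_\sigma(v)$ of vertices $w$ with $c(v,w)=\sigma$ is finite. So if $\operatorname{Out}(v)$ is infinite, it has an infinite subset $U$ on which $w\mapsto c(v,w)$ is injective.

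Fix a color $\tau$. By Ramsey's theorem, we may assume that $U$ is a clique or an independent set of the Rado graph $M_{\{\tau,\tau^*\}}$. Then $U$ is small, so $V\setminus U'$ is a copy for each $U'\subseteq U$.

Computed inside these copies, the sequences $(d_\sigma(v))_{\sigma\in D}$ are pairwise distinct. Each of them must be the degree sequence of some vertex of $M$. This is impossible, as there are uncountably many sets $U'$.

*Step 2: (G1) holds and $F\neq\varnothing$.* The oriented graph $M_D$ is pigeonhole and has finite out-degrees. By Theorem 4.4, it is edgeless, or $\mathrm{RAO}$, or the order $\omega$ with arcs pointing downwards. In each case (G1) holds.

If $F=\varnothing$, then $M_D$ is a tournament. We may then assume that $V=\mathbb N$ and that $c(j,i)\in D$ exactly when $i<j$. For $i<j$, the cofinite set $\{i,j,j+1,\ldots\}$ is a copy. Its isomorphism with $M$ preserves the order, so $c(j,i)=c(1,0)$. Hence the involution has only one orbit, contrary to our assumption.

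*Step 3: for every finite $X$ and every $p\colon X\to F\cup D$, the set*
$$R(X,p)=\{v\notin X\mid c(v,x)=p(x)\text{ for all }x\in X\}$$
*is wild.* First let $X=\{x\}$ and $p(x)=\sigma$. Then $R(X,p)$ is the in-neighborhood of $x$ in $M_\sigma$, which is the Rado graph, $\mathrm{RO}$ or $\mathrm{RAO}$. Using (G2) for $M_\sigma$ one vertex at a time, we can embed any countable graph in the underlying graph of this in-neighborhood. So it is wild.

In particular, $V=R(\varnothing,\varnothing)$ is wild. The general case follows by induction from Lemma 3.3, because for $x\in X$,
$$R(X,p)=R\bigl(X\setminus\{x\},p|_{X\setminus\{x\}}\bigr)\cap R\bigl(\{x\},p|_{\{x\}}\bigr).$$

*Step 4: there is a partition $V=A\sqcup B$ in which both parts satisfy (G2).* A *task* consists of a choice of part, a finite set $X\subseteq V$ and a map $p\colon X\to F\cup D$. List the tasks so that each appears infinitely often, and fix $f\in F$. We assign vertices to the parts in stages, finitely many at a time.

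At stage $n$, let $E$ be the set of vertices already assigned. Suppose that the $n$th task concerns $A$, the other case being symmetric. If all of its set $X$ has been assigned to $A$, extend $p$ to a map $p'$ on $E$ using the value $f$. By Step 3, choose $v\in R(E,p')$. Assign $v$ to $A$, and assign the finite set $\operatorname{Out}(v)\setminus E$ to $B$.

Since $\operatorname{Out}(v)\cap E\subseteq X$, the final partition satisfies $\operatorname{Out}(v)\cap A\subseteq X$. So $v$ witnesses the task. To end stage $n$, assign the $n$th vertex of $V$ to either part if it is still unassigned.

Every finite subset of a part is assigned by some stage, so both parts satisfy (G2). They inherit (G1), so both are $(F,D)$-generic. One of them is a copy, and hence $M$ is $(F,D)$-generic. ∎

## 5. Consequences for digraphs and metric spaces

Suppose that $\Sigma$ consists of $s$ colors fixed by the involution and $r$ pairs exchanged by it. Each pair either lies in $F$ or contributes one of its two members to $D$. Thus there are $3^r$ splittings if $s\geq1$, and $3^r-2^r$ if $s=0$. In particular, a finite binary language has only finitely many countable pigeonhole structures apart from the ordinals.

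**Corollary 5.1.** *Apart from the transitive tournaments $\omega^\alpha$ and their reverses, there are exactly thirteen countably infinite loopless pigeonhole digraphs.*

*Proof.* A pair of vertices carries a non-edge, a double arc or a single arc. We count splittings according to which of these occur.

| Pairs that occur | Generic digraphs |
|---|---|
| non-edges, double arcs, or both, but no single arcs | 3 |
| single arcs only | 1 |
| single arcs and non-edges | 3 |
| single arcs and double arcs | 3 |
| all three kinds | 3 |

The total is thirteen. ∎

For metric spaces, with isometries as isomorphisms, the language is infinite.

**Corollary 5.2.** *The countably infinite pigeonhole metric spaces are exactly the $(\Sigma,\varnothing)$-generic colorings, where $\Sigma\subseteq(0,\infty)$ is a non-empty countable set of distances with $\sup\Sigma\leq2\inf\Sigma$.*

*Proof.* The involution is trivial, so $(\Sigma,\varnothing)$ is the only splitting. In the generic coloring, every triple of colors occurs on a triangle. Hence it is a metric exactly when $a\leq b+c$ for all $a,b,c\in\Sigma$. ∎

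## 6. Structures without algebraicity

In this section, the language is arbitrary. An *orbit over* a tuple $\bar a$ is an orbit on $V\setminus\bar a$ of the pointwise stabilizer of $\bar a$ in $\operatorname{Aut}(M)$. The structure has *no algebraicity* if all such orbits are infinite.

**Theorem 6.1.** *For a countably infinite structure $M$, the following are equivalent.*

1. *$M$ is pigeonhole and has no algebraicity.*
2. *Whenever $\bar a$ and $\bar b$ are disjoint, every orbit over $\bar a$ meets every orbit over $\bar b$.*

The difficulty is that the orbits of a copy need not be the traces of orbits of $M$. We handle this with Scott's back-and-forth relations (see [Hod93, Chapter 3]).

Write $(M,\bar a)\equiv_\xi(N,\bar b)$ if the tuples have the same atomic type and the following holds for every $\eta<\xi$: each vertex of either structure can be matched with a vertex of the other so that the extended tuples are $\equiv_\eta$-equivalent. For countable $M$, there is an ordinal $\xi$ such that $\equiv_\xi$ on tuples of $M$ is the orbit relation of $\operatorname{Aut}(M)$.

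A *$\xi$-set over $\bar a$* is a class of the equivalence relation $(M,\bar av)\equiv_\xi(M,\bar aw)$ on $V\setminus\bar a$. It is a union of orbits over $\bar a$. The next lemma is the Tarski–Vaught test in this setting.

**Lemma 6.2.** *Suppose that $A\subseteq V$ meets every $\eta$-set over every tuple from $A$, for all $\eta<\xi$. Then $(M|_A,\bar c)\equiv_\xi(M,\bar c)$ for every tuple $\bar c$ from $A$.*

*Proof.* We prove the conclusion for all $\zeta\leq\xi$ by induction. Let $\eta<\zeta$. A vertex of $A$ is matched with itself. A vertex $v\notin A$ is matched with some $w\in A$ in the same $\eta$-set over $\bar c$, since
$$(M|_A,\bar cw)\equiv_\eta(M,\bar cw)\equiv_\eta(M,\bar cv).\qquad∎$$

*Proof of Theorem 6.1.* Assume (2). If an orbit over $\bar a$ were finite, we could list it as $\bar b$, and it would miss every orbit over $\bar b$. So there is no algebraicity.

Let $V=A\sqcup B$. Suppose that $A$ misses an orbit over a tuple from $A$, and $B$ misses an orbit over a tuple from $B$. A common point of these orbits would lie in neither part. So one part, say $A$, meets all orbits over its own tuples.

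Consider the finite partial maps from $V$ to $A$ that extend to automorphisms of $M$. Any vertex can be added to the domain of such a map, because $A$ meets the relevant orbit. Any vertex of $A$ can be added to its range, by using an extending automorphism. Back-and-forth gives $M\cong M|_A$.

Conversely, assume (1) and suppose that (2) fails. Then there are disjoint tuples $\bar a,\bar b$, a $\xi$-set $P$ over $\bar a$, and an $\eta$-set $Q$ over $\bar b$, with $P\cap Q=\varnothing$. Choose these so that $(\xi,\eta)$ is minimal in the product order. By minimality:

- $Q$ meets every $\xi'$-set with $\xi'<\xi$ over a tuple disjoint from $\bar b$;
- $P$ meets every $\eta'$-set with $\eta'<\eta$ over a tuple disjoint from $\bar a$.

Each of these intersections is a non-empty union of orbits over the combined tuple, so it is infinite.

The sets $P$ and $Q$ are also infinite. Pick $p\in P\setminus\bar b$ and $q\in Q\setminus\bar a$, and put
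$$B=\bar b\cup\{q\}\cup(P\setminus\{p\}),\qquad A=V\setminus B.$$
Then $\bar a\subseteq A$, $A\cap P=\{p\}$ and $Q\setminus\{q\}\subseteq A$. Tuples from $A$ are disjoint from $\bar b$, so Lemma 6.2 applies to $A$ and $\xi$.

It follows that $p$ is the only $v\in A\setminus\bar a$ with $(M|_A,\bar av)\equiv_\xi(M|_A,\bar ap)$. Thus $\{p\}$ is an orbit over $\bar a$ in $M|_A$. Since $M$ has no algebraicity, $A$ is not a copy. The same argument with $\eta$, $\bar b$ and $q$ shows that $B$ is not a copy, a contradiction. ∎

## 7. Uniform hypergraphs

Fix $k\geq3$, and call a $k$-uniform hypergraph a *$k$-graph*. Isomorphism of countable graphs is *Borel complete* [FS89]: isomorphism of countable structures in any countable language reduces to it by a Borel map. In this section, we prove the same for pigeonhole $k$-graphs.

**Theorem 7.1.** *There is a Borel map $\Gamma\mapsto H_\Gamma$ from graphs on $\mathbb N$ to $k$-graphs on $\mathbb N$ such that every $H_\Gamma$ is pigeonhole and has no algebraicity, and*
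$$\Gamma\cong\Gamma'\iff H_\Gamma\cong H_{\Gamma'}.$$

We define the edges from a hidden coloring of $(k-1)$-sets, a device familiar from Rödl's constructions [Röd86]. The point is to make the hidden colors recoverable.

Fix $\chi\colon\binom{\mathbb N}{k-1}\to\mathbb N$ with the following extension property.

**(E)** For every finite $X$ and every $p\colon\binom X{k-2}\to\mathbb N$, there is $v\notin X$ such that $\chi(Y\cup\{v\})=p(Y)$ for all $Y\in\binom X{k-2}$.

Such a coloring is obtained by meeting countably many requirements, and back-and-forth shows that it is homogeneous and unique up to isomorphism. Thus the orbits over $X$ are given by the maps $p$. Since $k\geq3$, two such maps over disjoint sets have disjoint domains, and so they have a common extension. By Theorem 6.1, $\chi$ is pigeonhole and has no algebraicity. Both properties pass to reducts.

The *faces* of a $k$-set are its $k$ subsets of size $k-1$. A set is *monochromatic* if all its $(k-1)$-subsets have the same color. Given a $k$-graph $N$ on the set $\mathbb N$ of colors, let $H(N)$ be the reduct of $\chi$ whose edges are

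- the monochromatic $k$-sets, and
- the $k$-sets whose faces have $k$ distinct colors that form an edge of $N$.

Recall that $N$ is *$k$-partite* if its vertices can be divided into $k$ classes so that each edge meets each class once.

**Lemma 7.2.** *If $N$ is $k$-partite, then an edge of $H(N)$ is monochromatic if and only if it lies in an infinite clique.*

*Proof.* By (E), a monochromatic edge extends to an infinite monochromatic set, which is a clique.

Conversely, let $e$ lie in an infinite clique $K$. The *class* of a $(k-1)$-set is the class of its color in $N$. An edge with two faces in the same class must be monochromatic.

By Ramsey's theorem, there is an infinite $I\subseteq K\setminus e$ such that the class of a $(k-1)$-set $X\subseteq e\cup I$ depends only on $X\cap e$. Write it as $g(X\cap e)$. We show that $g(X\cap e)=g(\varnothing)$ by induction on $j=|X\cap e|$.

Let $j\geq1$, and let $W$ be obtained from $X$ by adding a new vertex of $I$. Then $W$ is an edge, and there are two cases.

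- If $j\leq k-2$, then $W$ has at least two vertices in $I$, so it has two faces with trace $X\cap e$ on $e$.
- If $j=k-1$, then $W$ has $k-1\geq2$ faces with traces of size $j-1$. By induction, all of them have class $g(\varnothing)$.

In both cases $W$ is monochromatic. It has a face with trace of size $j-1$, so $g(X\cap e)=g(\varnothing)$.

All faces of $e$ are therefore in the same class, and so $e$ is monochromatic. ∎

**Lemma 7.3.** *For $k$-partite $N$ and $N'$, we have $N\cong N'$ if and only if $H(N)\cong H(N')$.*

*Proof.* Let $\pi\colon N\to N'$ be an isomorphism. Then $H(N)$ is also the $k$-graph built from $N'$ and the coloring $\pi\circ\chi$. This coloring satisfies (E), so it is isomorphic to $\chi$. Hence $H(N)\cong H(N')$.

For the converse, we recover $N$ from $H(N)$. Lemma 7.2 identifies the monochromatic edges. Let $\sim$ be the equivalence relation on $(k-1)$-sets generated by being faces of a common monochromatic edge. Equivalent sets clearly have the same color.

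Suppose that $X$ and $X'$ both have color $a$. By (E), there is a set $Y$ of $k-1$ new vertices such that every $(k-1)$-subset of $X\cup X'\cup Y$ that meets $Y$ has color $a$. Then $X\cup Y$ and $X'\cup Y$ are monochromatic. Exchanging one vertex at a time gives $X\sim Y\sim X'$.

Every color is used, so the $\sim$-classes correspond exactly to the vertices of $N$. By (E), any $k$ distinct colors occur on the faces of some $k$-set. Hence the edges of $N$ are exactly the sets of $\sim$-classes of faces of the non-monochromatic edges of $H(N)$. ∎

*Proof of Theorem 7.1.* We encode $\Gamma$ as a $k$-graph $N_\Gamma$. Start with one vertex for each vertex and each edge of $\Gamma$. For each incidence $u\in e$, add an edge consisting of $u$, $e$ and $k-2$ new vertices. For each vertex $u$ of $\Gamma$, add three edges, each consisting of $u$ and $k-1$ new vertices.

The result is $k$-partite. Vertices of $\Gamma$ have degree at least three in $N_\Gamma$, edges of $\Gamma$ have degree two, and all other vertices have degree one. So $\Gamma\cong\Gamma'$ if and only if $N_\Gamma\cong N_{\Gamma'}$.

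The vertices of $N_\Gamma$ can be taken from a fixed countable set and enumerated in a fixed order. The map $\Gamma\mapsto H_\Gamma=H(N_\Gamma)$ is then Borel, and Lemma 7.3 completes the proof. ∎

## 8. Uncountable graphs

In this section, we show that Cameron's theorem fails as badly as possible at the continuum.

**Theorem 8.1.** *In every uncountable cardinality $\kappa$, there is a pigeonhole graph that is neither complete nor empty. If $\kappa^{\aleph_0}=\kappa$, there are at least $2^{\mathfrak c}$ pairwise non-isomorphic ones. In particular, there are exactly $2^{\mathfrak c}$ pigeonhole graphs of size $\mathfrak c$ up to isomorphism.*

**Definition 8.2.** An *ideal* is an isomorphism-closed class $\mathcal J$ of finite or countable graphs such that:

- it contains all finite graphs;
- it is closed under induced subgraphs;
- it contains every graph whose vertex set is the union of two sets inducing members of $\mathcal J$.

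The following is a transfinite version of the construction of $\mathrm{RAO}$. When $\mathcal J$ contains all countable graphs, it is close to the uncountable random graph of Kostana [Kos21].

**Lemma 8.3.** *Let $\kappa$ be uncountable and let $\mathcal J$ be an ideal. Suppose that $\kappa^{\aleph_0}=\kappa$, or that $\mathcal J$ consists of the finite graphs. Then there is a pigeonhole graph $G_{\mathcal J}$ of size $\kappa$ that embeds every countable graph and whose isomorphism type determines $\mathcal J$.*

*Proof.* In an oriented graph, call a vertex set *admissible* if its underlying graph belongs to $\mathcal J$. Consider oriented graphs of size $\kappa$ with these properties:

1. there is no infinite directed walk;
2. every out-neighborhood is admissible;
3. every admissible set is the out-neighborhood of exactly $\kappa$ vertices.

To build one, start from the empty set and proceed for $\omega_1$ stages. At each stage, add $\kappa$ new vertices with out-neighborhood $X$ for every admissible set $X$ already present. The hypothesis keeps the size equal to $\kappa$. Every admissible set is countable, so it appears at some stage.

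Such an oriented graph is unique up to isomorphism. By (1), we can define the rank
$$\rho(v)=\sup\{\rho(w)+1\mid v\to w\}.$$
The vertices of rank $\alpha$ are pairwise non-adjacent. They consist of $\kappa$ vertices with out-neighborhood $X$ for each admissible $X$ with $\sup_{x\in X}(\rho(x)+1)=\alpha$. So an isomorphism between the vertices of rank less than $\alpha$ extends to those of rank $\alpha$, and transfinite induction applies.

It is also pigeonhole. Both parts of a partition $A\sqcup B$ inherit (1) and (2). Suppose that (3) fails in $A$ at $X$ and in $B$ at $Y$. The set $X\cup Y$ is admissible, so it is the out-neighborhood of $\kappa$ vertices. One part contains $\kappa$ of these, a contradiction. Hence one part satisfies (3), has size $\kappa$, and is a copy.

Let $G_{\mathcal J}$ be the underlying graph, which is pigeonhole as a reduct. Applying (3) to finite sets embeds any countable graph, one vertex at a time.

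Finally, a countable set $X$ is admissible if and only if it has uncountably many common neighbors. One direction is (3). For the other, choose a common neighbor $v$ outside the countable union of the out-neighborhoods of members of $X$. Then $X$ lies in the out-neighborhood of $v$, so it is admissible. Since every countable graph embeds in $G_{\mathcal J}$, this recovers $\mathcal J$. ∎

It remains to find many ideals. We obtain them from classes closed under substitution, using the standard product argument from Erdős–Hajnal theory (see [APS01], and [CM22] for its use with sets of positive measure).

*Proof of Theorem 8.1.* The first assertion follows from Lemma 8.3 with the ideal of finite graphs.

For $S\subseteq\{5,6,\ldots\}$, let $\mathcal C_S$ be the class of finite graphs in which every induced cycle of length at least five has its length in $S$. Write $F_1[F_2]$ for the graph obtained by substituting a copy of $F_2$ for each vertex of $F_1$. Cycles of length at least five are prime for substitution. So such an induced cycle in $F_1[F_2]$ either lies inside one copy of $F_2$ or meets each copy at most once. Hence $\mathcal C_S$ is closed under this product.

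Let $\mathcal A$ be the family of sets $S$ that contain exactly one of $2m+1$ and $2m+2$ for each $m\geq2$. It is an antichain of size $\mathfrak c$. For $\mathcal S\subseteq\mathcal A$, let $\mathcal J_{\mathcal S}$ consist of the finite or countable graphs that, for each $S\in\mathcal S$, omit some member of $\mathcal C_S$ as an induced subgraph.

This class contains the finite graphs and is closed under induced subgraphs. Suppose that $X=X_1\cup X_2$, where $X_i$ omits $F_i\in\mathcal C_S$. Then $X$ omits $F_1[F_2]$. Indeed, in an induced copy of this product, each copy of $F_2$ would meet $X_1$, and choosing one such vertex from each would give $F_1$ inside $X_1$. So $\mathcal J_{\mathcal S}$ is an ideal.

For $S\in\mathcal A$, let $U_S$ be the disjoint union of one copy of each member of $\mathcal C_S$. If $S\in\mathcal S$, then $U_S\notin\mathcal J_{\mathcal S}$. If $S\notin\mathcal S$, then for each $S'\in\mathcal S$ the graph $U_S$ omits a cycle with length in $S'\setminus S$, and so $U_S\in\mathcal J_{\mathcal S}$.

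The $2^{\mathfrak c}$ ideals $\mathcal J_{\mathcal S}$ are therefore distinct, and Lemma 8.3 gives the lower bound. There are only $2^{\mathfrak c}$ graphs on a set of size $\mathfrak c$, which gives the last assertion. ∎

## 9. Conclusion and open problems

Countable pigeonhole structures can be listed explicitly in arity at most two. From arity three on, classifying them up to isomorphism is as hard as classifying all countable structures. This does not prevent a usable test for the property, and Theorem 6.1 gives one when there is no algebraicity. We do not know such a test for structures of higher arity with algebraicity. It would have to account both for the ordinals and for $\mathrm{RAO}$.

Theorem 8.1 determines the number of pigeonhole graphs of size $\aleph_1$ under the continuum hypothesis. Does ZFC prove that there are $2^{\aleph_1}$ of them?

Finally, a structure has property $P(n,k)$ if, in every partition into $n$ non-empty parts, the union of some $k$ parts is a copy. The countable graphs and oriented graphs with $P(3,2)$ were classified in [BCDT02]. For $k\geq2$ the small sets need not be closed under unions, and it would be interesting to find a substitute for Lemma 3.3 in that setting.
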